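\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\pMX}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\Re}{\operatorname{Re}}

\title[Newforms and oldforms for $\SO_{2n+1}$]
{Newforms and oldforms for $\SO_{2n+1}$ via the $\GL_1$ functional equation}
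\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming that a generic representation of $p$-adic $\SO_{2n+1}$ has a unique newform,
not killed by the Whittaker functional, Y.~Cheng found its Atkin-Lehner sign, evaluated
its Rankin-Selberg integrals against $\GL_r$ for $1\le r\le n$, and bounded the
dimensions of the spaces of oldforms from below. We give a short proof of this theorem.
It needs the functional equation only for the trivial character of $\GL_1$, involves no
intertwining operator, and treats oldforms of all levels by one count of double cosets.
\end{abstract}
\maketitle

\section{Introduction}
A local newform is a distinguished vector in a generic representation of a $p$-adic
group, from which the local factors of the representation can be read. The notion
originates in the work of Atkin-Lehner (\cite{AL70}) on modular forms. Its local theory
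is due to Casselman (\cite{Cas73}) for $\GL_2$, to Jacquet, Piatetski-Shapiro and
Shalika (\cite{JPSS81}) and Reeder (\cite{Ree91}) for $\GL_r$, and to Roberts-Schmidt
(\cite{RS07}) for $\mathrm{PGSp}_4$. Gross (\cite{Gro15}) and Tsai (\cite{Tsa13})
proposed an extension to the split group $G_n=\SO_{2n+1}(F)$ over a $p$-adic field $F$.
In \cite{Che22}, Cheng worked out its consequences for Rankin-Selberg integrals and
oldforms. Our purpose is to give a simpler proof of his main theorem.

\subsection{The newform conjecture}
Let $(\pi,\cV_\pi)$ be an irreducible generic representation of $G_n$, with Whittaker
functional $\Lambda\ne0$ and $L$-parameter $\phi_\pi$ (\cite{JS04}). Write
\[
L(s,\phi_\pi)=P(q^{-s})^{-1}
\quad\text{and}\quad
\epsilon(s,\phi_\pi,\psi)=\e_\pi q^{-a(s-\frac12)},
\]
where $P$ is a polynomial with $P(0)=1$, $\e_\pi=\pm1$ and $a=a_\pi\ge0$. Let
$K_m\subset J_m$ be the paramodular subgroups of level $m$ (cf. \S\ref{S:K}). The
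conjecture predicts that $K_m$-fixed vectors first occur at $m=a$, and it includes the
following assertion.

\begin{hyp}
We have $\cV_\pi^{K_a}=\bbC v_\pi$ for a vector $v_\pi$ with $\Lambda(v_\pi)=1$.
\end{hyp}

\subsection{Main result}
Let $1\le r\le n$. Let $\tau$ be the unramified principal series of $\GL_r(F)$ with
parameters $\alpha=(\alpha_1,\dots,\alpha_r)$, ordered so that
$|\alpha_1|\le\dots\le|\alpha_r|$, and let $J(\tau)$ be its Langlands quotient. The
Rankin-Selberg integral $\Psi_{n,r}$, its measures and the spherical section
$\xi^m_{\tau,s}$ are those of \cite{Che22}; we recall them in \S\ref{S:RS}.

\begin{thm}[{\cite[Theorem 1.1]{Che22}}]\label{T:main}
Suppose that the Hypothesis holds.
\begin{itemize}
\item[(1)] The generator of $J_a/K_a$ acts on $v_\pi$ by $\e_\pi$.
\item[(2)] For all $r$ and $\tau$ as above,
\[
\Psi_{n,r}(v_\pi\ot\xi^a_{\tau,s})
=\frac{L(s,\phi_\pi\ot\phi_{J(\tau)})}{L(2s,\phi_{J(\tau)},\bigwedge^2)}.
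\]
\item[(3)] For every $m>a$,
\[
\dim\cV_\pi^{K_m}\ge
\binom{n+\lfloor\frac{m-a}{2}\rfloor}{n}
+\binom{n+\lfloor\frac{m-a+1}{2}\rfloor-1}{n}.
\]
\end{itemize}
\end{thm}

Cheng has since proved (1) assuming only that $\cV_\pi^{K_a}\neq0$ (\cite{Che25}), and
has reduced this non-vanishing to the supercuspidal case (\cite{Che26}). Those papers
build on the central proposition of \cite{Che22}, and we know of no second proof of
Theorem~\ref{T:main}.

Our proof rests on two observations. First, the torus values of the Whittaker function of
$v_\pi$ are encoded in a \emph{symmetric} power series in $X_1,\dots,X_n$, so it is enough
to understand its dependence on $X_1$. The functional equation for
$\SO_{2n+1}\x\GL_1$, applied to translates of $v_\pi$, determines that dependence.
Second, distinct translates of $v_\pi$ under $\SO_{2n}(F)$ are linearly independent. So
oldforms can be counted without computing any of them.

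\subsection{Outline}
The subgroups are described in \S\ref{S:K} and the integrals in \S\ref{S:RS}. In
\S\ref{S:key} we determine the power series. Theorem~\ref{T:main} is deduced in
\S\ref{S:proof}, which closes with a comparison with earlier arguments.

\subsection{Notation and conventions}
The field $F$ is a finite extension of $\mathbb{Q}_p$, where $p$ is any prime. The symbols
$\fo,\fp,\varpi,q,\val$ and $|\cdot|$ have their usual meanings, and $\psi$ is a character
of $F$ of conductor $\fo$. Haar measures give volume $1$ to the groups of integral points.

For $\la\in\bbZ^k$, put $\varpi^\la=\diag(\varpi^{\la_1},\dots,\varpi^{\la_k})$,
$|\la|=\sum\la_i$ and $\rho(\la)=\sum(n+\frac12-i)\la_i$. Let $\mathcal P_k$ be the set of
$\la$ with $\la_1\ge\dots\ge\la_k\ge0$, and let $s_\la$ be the Schur polynomial. Let
$Z_k\subset\GL_k(F)$ be the upper unitriangular group and $\psi(z)=\psi(\sum z_{i,i+1})$
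for $z\in Z_k$. For a triangular matrix $b$, put $\delta_k(b)=\prod|b_{ii}|^{k+1-2i}$.
Finally, we abbreviate
\[
t=X_1,\qquad t^*=(qt)^{-1},\qquad X'=(X_2,\dots,X_n).
\]
When $t=q^{-s}$, the involution $t\mapsto t^*$ is $s\mapsto1-s$.

\section{Paramodular subgroups}\label{S:K}
\subsection{Orthogonal groups}
The group $G_n$ acts on a space with ordered basis $e_1,\dots,e_n,v_0,f_n,\dots,f_1$, whose
nonzero inner products are $(e_i,f_i)=1$ and $(v_0,v_0)=2$. Let $H_r\subset G_n$ be the
special orthogonal group of the span of the $e_i,f_i$ with $i\le r$. We identify $\GL_r(F)$,
acting on $e_1,\dots,e_r$, with the Siegel Levi subgroup of $H_r$. The upper unitriangular
subgroup $U_n\subset G_n$ carries the character
$\psi(u_{12}+\dots+u_{n-1,n}+2^{-1}u_{n,n+1})$, by which $\Lambda$ transforms. We put
$W_v(g)=\Lambda(\pi(g)v)$.

The short root element $x_i^+(y)$ is given by
\[
v_0\mapsto v_0-2ye_i,\qquad f_i\mapsto f_i+yv_0-y^2e_i,
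\]
the other basis vectors being fixed. Exchanging $e_i$ and $f_i$ defines $x_i^-(y)$.

\subsection{The groups $J_m$, $K_m$ and $R_m$}
Let $J_m$ be the stabilizer in $G_n$ of
$\bbL_m=\fp^mv_0+\sum(\fo e_i+\fp^mf_i)$, and put $K_0=J_0$. Let $m\ge1$. Every $g\in J_m$
preserves $\bbL^\#_m=\{x\mid(x,\bbL_m)\subset\fp^m\}=\bbL_m+\frac12\fo v_0$, so
\begin{equation}\label{E:gv0}
gv_0=cv_0+2\sum(b_ie_i+b'_if_i),\qquad
c,b_i\in\fo,\quad b_i'\in\fp^m,\quad c^2+4\sum b_ib_i'=1.
\end{equation}
Thus $g$ acts on $\bbL_m^\#/\bbL_m$ by a scalar $c\equiv\pm1\pmod{2\fp}$. The group $K_m$ is
the kernel of this sign.\footnote{This is the sign defined in \cite{Che22} by reduction to
$\mathrm O_{2n}(\fo/\fp)$, where for $p=2$ the determinant is to be read as the Dickson
invariant. Indeed, that sign is nontrivial on $u_m$ and trivial on both factors in
Lemma~\ref{L:K}.}

For every $m\ge0$, the quotient $J_m/K_m$ is generated by the element $u_m$ which exchanges
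$e_1$ with $\varpi^mf_1$ and negates the other basis vectors. Moreover, $K_m$ contains
$\GL_n(\fo)$ and the group $S_m$ generated by all $x_i^+(\fo)$ and $x_i^-(\fp^m)$. The group
$R_{r,m}=K_m\cap H_r$ equals $t_mH_r(\fo)t_m^{-1}$, where $t_m$ is the similitude
$\diag(I_r,\varpi^mI_r)$. In particular it is hyperspecial. We write $R_m=R_{n,m}$.

The next lemma is Tsai's (\cite[Proposition 7.1.3]{Tsa13}). We include the argument, which
can also be found in \cite[\S3]{Che25}.

\begin{lm}\label{L:K}
For $m\ge1$ we have $K_m=S_mR_m=R_mS_m$.
\end{lm}

\begin{proof}
Since $R_m$ is the stabilizer of $v_0$ in $K_m$, it suffices to move the vector
\eqref{E:gv0}, for $g\in K_m$, back to $v_0$ by $S_m$. The element $x_i^+(y)$ changes only
$b_i$ and $c$, which become $b_i-cy-b_i'y^2$ and $c+2b_i'y$. By Hensel's lemma we can make the
$b_i$ vanish one at a time. Then $c^2=1$, so $c=1$, and the elements $x_i^-(b_i')$ remove
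the remaining terms.
\end{proof}

\section{Local Rankin-Selberg integrals}\label{S:RS}
\subsection{A generating series}
Let $v\in\cV_\pi^{K_m}$. As $K_m$ contains the integral points of each simple root group,
$W_v(\varpi^\la)=0$ for $\la\in\bbZ^n\smallsetminus\mathcal P_n$. Writing $g\in\GL_n(F)$ as
$z\varpi^\la k$ with $z\in Z_n$ and $k\in\GL_n(\fo)$, we deduce:
\begin{equation}\label{E:supp}
\text{if $W_v(g)\ne0$, then for each $j$ the last $j$ rows of $g$ have integral
$j\x j$ minors.}
\end{equation}
We attach to $v$ the symmetric formal power series
\[
\Phi_v(X_1,\dots,X_n)=\sum_{\la\in\mathcal P_n}q^{\rho(\la)}W_v(\varpi^\la)
s_\la(X_1,\dots,X_n).
\]
Its constant term is $\Lambda(v)$.

\subsection{The integrals}
Let $\Lambda_\tau$ be a nonzero $\bar\psi$-Whittaker functional of $\tau$, and let $v_\tau$
be the spherical vector with $\Lambda_\tau(v_\tau)=1$. Let $I_r(\tau,s)$ be the normalized
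induction of $\tau|\det|^{s-1/2}$ from the Siegel parabolic subgroup to $H_r$. For
$v\in\cV_\pi$ and $\xi\in I_r(\tau,s)$, put
\[
\Psi_{n,r}(v\ot\xi)=\int_{(U_n\cap H_r)\backslash H_r}\int_{\mathrm{Mat}_{(n-r)\x r}(F)}
W_v\left(\pMX{I_r}{0}{x}{I_{n-r}}h\right)\Lambda_\tau(\xi(h))\,dx\,dh .
\]
The integral converges absolutely for $\Re(s)\gg0$ (\cite{Sou93}). The measure $dh$ is
normalized by the Iwasawa decomposition, with $R_{r,m}$ and the maximal compact subgroup of
the torus having volume $1$. The $R_{r,m}$-fixed line of $I_r(\tau,s)$ is spanned by the
section $\xi^m_{\tau,s}$ whose value at the identity is $v_\tau$.

\begin{lm}\label{L:RS}
For $v\in\cV_\pi^{K_m}$ and $\Re(s)\gg0$ we have
\[
\Psi_{n,r}(v\ot\xi^m_{\tau,s})=\Phi_v(q^{-s}\alpha_1,\dots,q^{-s}\alpha_r,0,\dots,0).
\]
\end{lm}

\begin{proof}
The outer integral is a sum over $h=\varpi^\la$, $\la\in\bbZ^r$, with weights
$\delta_r^{-1}(\varpi^\la)q^{(r-1)|\la|}$. The inner integral is
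\[
q^{(n-r)|\la|}\int W_v\pMX{\varpi^\la}{0}{x}{I_{n-r}}dx=q^{(n-r)|\la|}W_v(\varpi^\la),
\]
because \eqref{E:supp} forces $x$ to be integral. It vanishes unless $\la\in\mathcal P_r$,
and then Shintani's formula (\cite{Shi76}) gives
\[
\Lambda_\tau(\xi^m_{\tau,s}(\varpi^\la))
=q^{-(s+\frac r2-1)|\la|}\delta_r^{1/2}(\varpi^\la)s_\la(\alpha).
\]
The product of these three factors is
$q^{\rho(\la)}W_v(\varpi^\la)s_\la(q^{-s}\alpha)$. A Schur polynomial with more than $r$
nonzero parts vanishes when $X_{r+1}=\dots=X_n=0$, so the lemma follows.
\end{proof}

\subsection{The functional equation for $\GL_1$}
For $r=1$, $\tau$ trivial and $t=q^{-s}$, the integral attached to $w\in\cV_\pi$ is
\[
Z(t,w)=\int_{F^\x}\int_{F^{n-1}}W_w\pMX{y}{0}{x}{I_{n-1}}
|y|^{\frac12-n}\,t^{\val y}\,dx\,d^\x y .
\]
We quote the following result; see \cite[\S4.2]{Che22} for this normalization.

\begin{thm}[\cite{Sou93}, \cite{Sou00}, \cite{JS04}, \cite{Kap15}]\label{T:FE}
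For every $w\in\cV_\pi$, the function $Z(t,w)$ is rational in $t$, and
$Z(t^*,\pi(u_0)w)=\gamma(s,\phi_\pi,\psi)Z(t,w)$.
\end{thm}

Here $\gamma(s,\phi_\pi,\psi)=\e_\pi(q^{1/2}t)^aP(t)/P(t^*)$. We have
$u_a=\varpi^{(-a,0,\dots,0)}u_0$, and translating $w$ by $\varpi^{(-a,0,\dots,0)}$ multiplies
$Z(t,w)$ by $(q^{1/2}t)^a$. Therefore
\begin{equation}\label{E:FE}
P(t^*)Z(t^*,\pi(u_a)w)=\e_\pi P(t)Z(t,w).
\end{equation}

\section{A key identity}\label{S:key}
\subsection{Two lemmas}
The first lemma recovers the whole of $\Phi_v$ from the integrals $Z$.

\begin{lm}\label{L:unfold}
For $v\in\cV_\pi^{K_m}$ we have, in $\bbC((t))[[X']]$,
\begin{equation}\label{E:unfold}
\Phi_v(t,X')\prod_{j=2}^n(1-t^*X_j)
=\sum_{\mu\in\mathcal P_{n-1}}q^{\rho(\mu)}Z\big(t,\pi(\varpi^{(0,\mu)})v\big)\,s_\mu(X').
\end{equation}
\end{lm}

\begin{proof}
For $n=1$ this is the definition, so let $n\ge2$. Given complex numbers with
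$|X_1|>\dots>|X_k|>0$, let $\eta_X$ be the right $\GL_k(\fo)$-invariant function on $\GL_k(F)$
with $\eta_X(b)=\delta_k^{-1/2}(b)\prod X_i^{\val b_{ii}}$ for \emph{lower} triangular $b$.
The Casselman-Shalika formula (\cite[Theorem 5.4]{CS80}) says that, for $\la\in\mathcal P_k$,
\[
\int_{Z_k}\eta_X(z\varpi^\la)\psi(z)\,dz=c_k(X)\,\delta_k^{1/2}(\varpi^\la)s_\la(X),
\qquad c_k(X)=\prod_{i<j}\Big(1-\frac{X_j}{qX_i}\Big),
\]
the integral being absolutely convergent. Let $\mathcal F_k$ be the space of right
$\GL_k(\fo)$-invariant functions $f$ on $\GL_k(F)$ such that $f(zg)=\psi(z)f(g)$ for
$z\in Z_k$, and $f(\varpi^\la)=0$ for $\la\notin\mathcal P_k$. For $f\in\mathcal F_k$, the
Iwasawa decomposition gives
\begin{equation}\label{E:CS}
\int_{\GL_k(F)}f(g)\eta_X(g)\,dg=c_k(X)\widehat f(X),\qquad
\widehat f(X):=\sum_{\la\in\mathcal P_k}\delta_k^{-1/2}(\varpi^\la)f(\varpi^\la)s_\la(X),
\end{equation}
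whenever the integral converges absolutely. It does so if only finitely many
$f(\varpi^\la)$ are nonzero.

Take $f(g)=|\det g|^{-n/2}W_v(g)$. Then $f\in\mathcal F_n$ and $\widehat f=\Phi_v$. For
$h\in\GL_{n-1}(F)$, put
\[
f_t(h)=|\det h|^{-\frac12}\int_{F^\x}\int_{F^{n-1}}f\pMX{y}{0}{x}{h}
|y|^{\frac{1-n}2}\,t^{\val y}\,dx\,d^\x y .
\]
This is right $\GL_{n-1}(\fo)$-invariant, and the substitution $x\mapsto zx$ gives
$f_t(zh)=\psi(z)f_t(h)$. Hence $f_t(\varpi^\mu)\ne0$ implies $\mu_1\ge\dots\ge\mu_{n-1}$.
It also implies $\mu_{n-1}\ge0$, by \eqref{E:supp} for the last row. So
$f_t\in\mathcal F_{n-1}$. By the definition of $Z$, the right side of \eqref{E:unfold} is
$\widehat{f_t}(X')$.

On either side of \eqref{E:unfold}, the terms of total degree $N$ in $(t,X')$ involve only the
values of $f$ on $\{\val\det g=N\}$. We may thus replace $f$ by its restriction to this set,
extended by zero. Then only finitely many $f(\varpi^\la)$ are nonzero, and $f_t(\varpi^\mu)$
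is a constant multiple of $t^{N-|\mu|}$. Write
$g=\left(\begin{smallmatrix}y&0\\x&h\end{smallmatrix}\right)\kappa$ with
$\kappa\in\GL_n(\fo)$. In these coordinates,
\[
dg=|\det h|^{-1}dx\,d^\x y\,dh\,d\kappa
\quad\text{and}\quad
\eta_X(g)=|y|^{\frac{1-n}2}\,t^{\val y}\,|\det h|^{\frac12}\,\eta_{X'}(h).
\]
By Fubini's theorem, $\int f\eta_X\,dg=\int f_t\eta_{X'}\,dh$, and both integrals converge
absolutely. Applying \eqref{E:CS} to each of them, we get
\[
c_n(X)\widehat f(X)=c_{n-1}(X')\widehat{f_t}(X')\qquad(|t|>|X_2|>\dots>|X_n|>0).
\]
Since $c_n(X)/c_{n-1}(X')=\prod_{j\ge2}(1-t^*X_j)$, this is \eqref{E:unfold} as an equality of
convergent Laurent series in $t$. Their coefficients are polynomials in $X'$, so it holds
formally as well.
\end{proof}

The second lemma locates the poles in $t$. It is an instance of the standard relation between
the asymptotics of Whittaker functions and Jacquet modules (cf. \cite[\S6]{CS80}).

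\begin{lm}\label{L:poles}
Let $v\in\cV_\pi^{K_m}$. The coefficient of any monomial in $X'$ in $P(t)\Phi_v(t,X')$ is a
power series in $t$ which converges for $|t|<1$.
\end{lm}

\begin{proof}
Put $T=q^{n-1/2}\pi(\varpi^{(1,0,\dots,0)})$ and $M_w(t)=\sum_{k\ge0}\Lambda(T^kw)t^k$.
Recall that $s_\la(t,X')$ is the sum of $t^{|\la|-|\mu|}s_\mu(X')$ over all $\mu$ with
$\la_1\ge\mu_1\ge\la_2\ge\dots\ge\mu_{n-1}\ge\la_n$. For fixed $\mu$, only $\la_1$ is unbounded.
So each coefficient of $\Phi_v$ is a finite sum of series $t^jM_w(t)$, where $j\ge0$ and $w$
is fixed by $\GL_1(\fo)=\fo^\x$. It suffices to treat $P(t)M_w(t)$.

For a representation $\sigma$ of $G_k$ of finite length, let $\Jac(\sigma)$ be its normalized
Jacquet module for the Levi subgroup $F^\x\x G_{k-1}$ (zero if $k=0$). Let $D(\sigma)$ be the
space of Whittaker coinvariants of $\Jac(\sigma)$ under $U_{k-1}$. Then $D$ is an exact functor
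to finite-dimensional representations of $F^\x$. Put
$Q_\sigma(t)=\det(1-t\varpi\mid D(\sigma)^{\fo^\x})$.

On $D(\pi)$, the element $\varpi$ acts as $T$. The kernel of $\cV_\pi\to D(\pi)$ is spanned by
the vectors $\pi(u)w'-\psi'(u)w'$ with $u\in U_n$, where $\psi'$ is the Whittaker character with
its first term omitted. Each of them is killed by $\Lambda\circ T^k$ for $k\gg0$. By the
Cayley-Hamilton theorem, $Q_\pi(t)M_w(t)$ is therefore a polynomial. It remains to see that
$P/Q_\pi$ has no pole in $|t|<1$.

Write $\pi$ as the Langlands quotient of $\Delta_1\x\dots\x\Delta_l\rtimes\pi_0$, with $\pi_0$
tempered and the $\Delta_i$ essentially square-integrable. By its construction in \cite{JS04},
$\phi_\pi=\phi_{\pi_0}\oplus\bigoplus_i(\phi_{\Delta_i}\oplus\phi_{\Delta_i}^\vee)$. Let $\Delta$
be an essentially square-integrable representation of $\GL_d(F)$. Its Jacquet module for
$\GL_1\x\GL_{d-1}$ vanishes unless $\Delta$ is a twisted Steinberg representation. In that case
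it is $\chi\ot\Delta'$, with $\Delta'$ twisted Steinberg and $L(s,\chi)=L(s,\Delta)$
(\cite[\S9]{Zel80}, \cite[\S8]{JPSS83}). By the geometric lemma (\cite{Tad95}), the class of
$\Jac(\Delta\rtimes\sigma)$ in the Grothendieck group is the sum of
\begin{itemize}
\item the terms $\chi\ot(\Delta'\rtimes\sigma)$ arising in this way from $\Delta$ and from
$\Delta^\vee$, and
\item the terms $\chi\ot(\Delta\rtimes\sigma')$, for the constituents $\chi\ot\sigma'$ of
$\Jac(\sigma)$.
\end{itemize}
Parabolic induction preserves the dimension of the space of Whittaker functionals
(\cite{Rod73}), and for $\pi_0$ this dimension is at most $1$. Induction on $l$ now shows that
$Q_\pi(q^{-s})$ divides
\[
Q_{\pi_0}(q^{-s})\prod_iL(s,\Delta_i)^{-1}L(s,\Delta_i^\vee)^{-1}.
\]
Hence $Q_\pi$ divides $Q_{\pi_0}P$. By Casselman's criterion
(\cite[Proposition III.2.2]{Wal03}), every character $\chi$ in $D(\pi_0)$ has
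$|\chi(\varpi)|\le1$. So $Q_{\pi_0}$ has no zero in $|t|<1$.
\end{proof}

\subsection{The key proposition}
The Hypothesis plays no role in the following result.

\begin{prop}\label{P:key}
Every $v\in\cV_\pi^{K_a}$ satisfies $\Lambda(\pi(u_a)v)=\e_\pi\Lambda(v)$ and
\[
\Phi_v(X_1,\dots,X_n)=\Lambda(v)\,\frac{\prod_{i<j}(1-X_iX_j)}{\prod_iP(X_i)}.
\]
\end{prop}

\begin{proof}
Put $v'=\pi(u_a)v\in\cV_\pi^{K_a}$. The power series
\[
\Xi_v=\Phi_v\prod_iP(X_i)\prod_{i<j}(1-X_iX_j)^{-1}
\]
is symmetric and has constant term $\Lambda(v)$. By Lemma~\ref{L:unfold},
\[
\Xi_v(t,X')=E(t,X')\sum_{\mu\in\mathcal P_{n-1}}q^{\rho(\mu)}
P(t)Z\big(t,\pi(\varpi^{(0,\mu)})v\big)\,s_\mu(X'),
\]
where
\[
E(t,X')=\prod_{j\ge2}\frac{P(X_j)}{(1-tX_j)(1-t^*X_j)}\prod_{2\le i<j}(1-X_iX_j)^{-1}.
\]
In particular $\Xi_v\in\bbC(t)[[X']]$. The factor $E$ is invariant under $t\mapsto t^*$, and
$u_a$ commutes with $\varpi^{(0,\mu)}$. Applying \eqref{E:FE} to each term, we obtain
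\begin{equation}\label{E:Xi}
\Xi_{v'}(t^*,X')=\e_\pi\,\Xi_v(t,X').
\end{equation}

Fix a monomial in $X'$. Its coefficients in $\Xi_v$ and $\Xi_{v'}$ are rational functions of
$t$, and by Lemma~\ref{L:poles} neither has a pole in $|t|<1$. By \eqref{E:Xi}, the first also
has no pole in $q^{-1}<|t|\le\infty$. It is therefore constant. So $\Xi_v$ does not depend on
$X_1$, and by symmetry it does not depend on any $X_i$. Thus $\Xi_v=\Lambda(v)$. Likewise
$\Xi_{v'}=\Lambda(v')$, and \eqref{E:Xi} becomes $\Lambda(v')=\e_\pi\Lambda(v)$.
\end{proof}

\section{Proof of the main result}\label{S:proof}
From now on we assume the Hypothesis.

\subsection{Newforms}
\begin{proof}[Proof of Theorem~\ref{T:main} $(1)$ and $(2)$]
The vector $\pi(u_a)v_\pi$ is a multiple of $v_\pi$, and $\Lambda$ takes the value $\e_\pi$ on
it by Proposition~\ref{P:key}. This proves (1). The same proposition and Lemma~\ref{L:RS} give
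\[
\Psi_{n,r}(v_\pi\ot\xi^a_{\tau,s})
=\frac{\prod_{i<j\le r}(1-\alpha_i\alpha_jq^{-2s})}{\prod_{i\le r}P(\alpha_iq^{-s})},
\]
which is (2).
\end{proof}

\subsection{Oldforms}
\begin{lm}\label{L:free}
The map $C_c^\infty(H_n/R_a)\to\cV_\pi$, $\varphi\mapsto\pi(\varphi)v_\pi$, is injective.
\end{lm}

\begin{proof}
Suppose that $\pi(\varphi)v_\pi=0$. Put $\varphi^*(h)=\overline{\varphi(h^{-1})}$ and
$\varphi_0=\varphi^**\varphi$. Then $\varphi_0$ is bi-$R_a$-invariant,
$\pi(\varphi_0)v_\pi=0$ and $\varphi_0(1)=\int|\varphi|^2$. Let $\mathcal S$ be the Satake
transform of $h\mapsto\varphi_0(h^{-1})$. It is a symmetric Laurent polynomial in $n$
variables. Since the pairing $\Psi_{n,n}$ is $H_n$-invariant,
\[
0=\Psi_{n,n}(\pi(\varphi_0)v_\pi\ot\xi^a_{\tau,s})
=\mathcal S(q^{\frac12-s}\alpha)\,\Psi_{n,n}(v_\pi\ot\xi^a_{\tau,s})
\]
for every $\alpha$ and for $\Re(s)\gg0$. The last factor is nonzero by (2), so $\mathcal S=0$.
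The Satake transform is injective (\cite{Sat63}). Hence $\varphi_0=0$, and so $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} $(3)$]
Let $d=m-a$ and $\la\in\{0,1,\dots,d\}^n$. The vector $\pi(\varpi^{-\la})v_\pi$ is fixed by all
$x_i^+(\fp^{-\la_i})$ and $x_i^-(\fp^{a+\la_i})$, hence by $S_m$. By Lemma~\ref{L:K}, its orbits
under $R_m$ and $K_m$ coincide. So the average
\[
v_\la=\int_{R_m}\pi(k\varpi^{-\la})v_\pi\,dk
\]
lies in $\cV_\pi^{K_m}$. Up to a positive constant, $v_\la$ is $\pi(\varphi)v_\pi$, where
$\varphi$ is the characteristic function of $R_m\varpi^{-\la}R_a$. By Lemma~\ref{L:free},
$\dim\cV_\pi^{K_m}$ is at least the number of these double cosets. Now
\[
t_m^{-1}\big(R_m\varpi^{-\la}R_a\big)t_a
=H_n(\fo)\diag(\varpi^{-\la_1},\dots,\varpi^{-\la_n},
\varpi^{\la_n-d},\dots,\varpi^{\la_1-d})H_n(\fo).
\]
By the Cartan decomposition of $\mathrm{GSO}_{2n}(F)$, the double coset determines $\la$ up to
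the Weyl group, that is, up to permutations and an even number of flips
$\la_i\mapsto d-\la_i$.

It remains to count the orbits. If any number of flips is allowed, they correspond to the
multisets of $n$ integers in $[0,\frac d2]$, and there are $\binom{n+\lfloor d/2\rfloor}{n}$ of
these. When only even numbers of flips are allowed, such an orbit splits in two exactly when no
entry equals $\frac d2$. This happens for $\binom{n+\lfloor(d+1)/2\rfloor-1}{n}$ of the
multisets. The sum of these two numbers is the bound in (3).
\end{proof}

\subsection{Comparisons}
Several ideas above are inherited. Encoding Whittaker values in a symmetric series, and
constraining the series by a functional equation, is the method of \cite{JPSS81}; Tsai and Cheng
adapted it to $\SO_{2n+1}$. Our $\Xi_v$ is Cheng's $\Xi^a_{n,n}(v)$ with rescaled variables, and
Lemma~\ref{L:RS} condenses a computation in \cite[\S6]{Che22}. Lowering $r$ by setting variables
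equal to zero is due to Ginzburg (\cite{Gin90}). The unfolding in Lemma~\ref{L:unfold} is a
spherical form, inside $\GL_n$, of the familiar device behind the multiplicativity of
$\gamma$-factors (\cite{JPSS83}, \cite{Sou00}). The functions $g\mapsto Z(t,\pi(g)v)$ are split
Bessel functions, which were computed for unramified $\pi$ in \cite{BFF97}. Producing oldforms
by Hecke operators of a smaller group goes back to Reeder (\cite{Ree91}) and Tsai.

The proofs differ as follows. For (1) and (2), the argument in \cite{Che22} uses the functional
equation for $\SO_{2n+1}\x\GL_r$ with $r$ up to $n$. It thus needs the $\gamma$-factors in those
ranks, the intertwining operators of $\SO_{2r}$, a Gindikin-Karpelevich formula at level $m$, and
the identification of Shahidi's exterior square local coefficient. Lemma~\ref{L:unfold} replaces
all of these. It also accounts for the exterior square: the factor $1-tX_j$ is the image of the
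Casselman-Shalika factor $1-t^*X_j$ under $t\mapsto t^*$.

Control of the poles, as in Lemma~\ref{L:poles}, is needed on either route. In the proof of
\cite[Proposition 6.7]{Che22} it is used implicitly, when an equality of rational functions is
read as an equality between a series in $Y$ and a series in $Y^{-1}$.

For (3), the argument in \cite{Che22} separates the two parities of $m-a$, introduces operators
$\theta$ and $\theta'$, computes their effect on the newform, and appeals to Propositions 8.1.1
and 9.1.3 of \cite{Tsa13}. Allowing different groups $R_m$ and $R_a$ on the two sides of a double
coset makes these steps unnecessary. That computation also yields explicit integrals of particular
oldforms, which are separate results of \cite{Che22} and are not considered here.

\end{document}
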